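\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\tikzset{mynode/.style={draw,circle,inner sep=2pt,outer sep=0pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}
\newtheorem{algorithm}[theorem]{\it Algorithm}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title{An exponential gap between stochastic and realizable monotonicity
for continuous-time Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The finite posets on which every stochastically monotone Markov process is
generated by random monotone maps were classified by Fill and Machida in
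discrete time, and by Dai Pra et al.\ and Machida in continuous time.
We ask whether a failure of this equivalence can be repaired by adding
auxiliary variables, running longer, and accepting an error.
We show that the repair can be exponentially expensive.
There is a finite-range attractive process on $\{0,1\}^n$, with one fixed
translation-invariant rule, for which the law of a single spin at time $n$,
as a function of the initial state, is approximated essentially no better
than by a constant by any local realizably monotone process of cost at most
$\exp(n^c)$.
The reason is that one stochastically monotone gate, a form of the
Popescu--Rohrlich box, makes monotone circuits exponentially more powerful.

\medskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60J27;
secondary 60E15, 60K35, 06A06, 68Q17.
\end{abstract}

\section{Introduction}

Let $\mathcal{S}$ be a finite partially ordered set (poset).
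For probability measures on $\mathcal{S}$ we write $P\preceq P'$ if
$P(U)\le P'(U)$ for all up-sets $U$.
By Strassen's theorem~\cite{strassen} this holds exactly when the two measures
are the laws of an ordered pair of random variables.
A transition probability $Q$ between two posets is
\emph{stochastically monotone} if $x\le y$ implies $Q(x,\cdot)\preceq Q(y,\cdot)$.
It is \emph{realizably monotone} if there is one random monotone map $h$ such
that $h(x)$ has law $Q(x,\cdot)$ for every $x$.
A continuous-time Markov process is stochastically monotone, or
\emph{attractive}, if all its transition probabilities are.
It is realizably monotone if its generator has the form
\begin{equation}\label{generator}
  Lf(x)=\sum_h\gamma(h)\,[f(h(x))-f(x)],
\end{equation}
where $h$ ranges over monotone maps of $\mathcal{S}$ to itself and
$\gamma(h)\ge0$ (see Proposition~2.1 of~\cite{pra}).
The second property implies the first, and \emph{monotonicity equivalence}
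is said to hold on $\mathcal{S}$ when the converse is also true.

Fill and Machida~\cite{fm2001} settled the equivalence problem in discrete time.
Dai Pra, Louis and Minelli~\cite{pra} took it up in continuous time, where the
classification was completed by Machida~\cite{machida}.
We recall their result and refer to~\cite{machida} for the terminology.

\begin{proposition}\label{known}
Let $\mathcal{S}$ be connected.
In discrete time monotonicity equivalence holds if and only if $\mathcal{S}$ is acyclic.
In continuous time it holds if and only if $\mathcal{S}$ is acyclic,
a Y-glued bipartite, or a W-glued diamond.
\end{proposition}

The distinction matters because the maps in \eqref{generator} are what
one uses in monotone coupling from the past~\cite{pw} and in the
graphical representation and pathwise duality of particle
systems~\cite{liggett,ss}.
The state space of such an application is typically a cube $\{0,1\}^n$,
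and Proposition~\ref{known} excludes every cube with $n\ge3$.
However, the counterexamples only rule out an exact realization of a given
generator on a given poset.
In practice one would be willing to add auxiliary variables, change the dynamics,
run it for longer, and accept an error.
One might also care about only a single increasing observable.
In that case there is no obstruction in principle: if its mean $F(x)\in[0,1]$
is increasing in the initial state $x$ and $u$ is uniform on $[0,1]$, then
$x\mapsto 1\{F(x)>u\}$ is a random monotone map with mean $F$.
The question is whether this can be achieved by a local dynamics of reasonable
size. We show that it cannot, even with all of these concessions at once.

Let $Q$ be a stochastically monotone transition probability on $\{0,1\}^r$.
Let $Q_i$ act on $\{0,1\}^n$ by applying $Q$ to the sites $i,\ldots,i+r-1$,
and let $X_t$ be the process with generator
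\begin{equation}\label{process}
  L_n=\sum_{i=1}^{n-r+1}(Q_i-I).
\end{equation}
It is attractive, since its transition probabilities are mixtures of products
of the $Q_i$.
In our main result a \emph{realizable statistic} is, roughly, the probability
of a local increasing event for a local realizably monotone process, on any
product poset, whose initial state is a local monotone function of $x$.
Its \emph{cost} accounts for the number of sites, the size of the local rules
and the running time; see Definition~\ref{statistic}.

\begin{theorem}\label{main}
There exist integers $r$ and $o$, a constant $c>0$, and a stochastically
monotone transition probability $Q$ on $\{0,1\}^r$ with the following property.
Let $X_t$ be the process \eqref{process}, and let
\[
  F_n(x)=\mathbb{P}(X_n(o)=1\mid X_0=x),\qquad x\in\{0,1\}^n.
\]
If $n$ is large enough, then every realizable statistic $G$ of cost at most
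$\exp(n^c)$ satisfies
\[
  \max_{x}\,|G(x)-F_n(x)|\ \ge\ \frac12-n^{-c}.
\]
\end{theorem}

The constant function $1/2$ has error at most $1/2$, so the bound on the error
is asymptotically the largest possible.
Simultaneous updates of several spins are needed, because an attractive process
that flips one spin at a time is realizably monotone (cf.~\cite{liggett,ss}).

In Section~\ref{circuits} we introduce a stochastically monotone gate and
state a separation for circuits, Theorem~\ref{gap}, which is the core of the paper.
Its upper bound is proved in Section~\ref{upper} and its lower bound in
Section~\ref{lower}.
In Section~\ref{markov} we turn realizable statistics into monotone circuits,
construct $Q$, and deduce Theorem~\ref{main}.

\subsection{Local processes and realizable statistics}

Let $\mathcal{E}$ be a finite poset whose ground set $E$ has at least two
elements, and let $\Lambda$ be a finite nonempty set of sites.
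We give $\mathcal{E}^\Lambda$ the coordinatewise order.
A continuous-time Markov process on $\mathcal{E}^\Lambda$ is \emph{$k$-local}
if each site $i$ has a set $\Lambda_i\ni i$ of at most $k$ sites such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item for each $a\in E$, the total rate of the jumps that change the value at
$i$ to $a$ depends only on the current values on $\Lambda_i$, and
\item the total rate of the jumps that change the value at $i$ is at most one.
\end{enumerate}
Condition (b) only fixes the unit of time.
For example, \eqref{process} slowed down by the factor $r$ is $(2r-1)$-local.

\begin{definition}\label{statistic}
A function $G$ on $\{0,1\}^n$ is a \emph{realizable statistic} if
\[
  G(x)=\mathbb{P}(Y_t\in U\mid Y_0=\varphi(x)),
\]
where
(i) $Y$ is a $k$-local realizably monotone process on $\mathcal{E}^\Lambda$,
(ii) $\varphi:\{0,1\}^n\to\mathcal{E}^\Lambda$ is monotone and each of its
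coordinates depends on at most $k$ bits, and
(iii) $U$ is an up-set that depends on at most $k$ sites.
The \emph{cost} of this representation is $\kappa=|\Lambda|\,|E|^k(1+t)$.
\end{definition}

\begin{remark}
All of $\mathcal{E}$, $\Lambda$, $k$, $t$, $\varphi$, $U$ and the rates may
depend on $n$. There is no restriction on the geometry of the sets $\Lambda_i$
or on the number of sites changed by one jump, and the maps in
\eqref{generator} are not assumed to be local.
Both requirements on $\varphi$ are needed for a meaningful question.
Without locality, $\varphi$ could write a rounded value of $F_n(x)$ at one site.
Without monotonicity, one could take $\mathcal{E}$ to be an antichain, on which
every process is realizably monotone.
\end{remark}

\subsection{Monotone circuits and the box}\label{circuits}

A \emph{monotone circuit} $C$ computes one bit from its input bits and the
constants $0,1$ by binary AND and OR gates. Its size $|C|$ is the number of gates.
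We add one random gate, the \emph{box}.
It has two input bits and six output bits, indexed by $\{0,1,2\}\times\{+,-\}$.
It draws a fair sign $s$, and the set of output bits equal to one is
\begin{equation}\label{box}
\begin{array}{ll}
  \{(0,s)\} & \mbox{on input $00$;}\\[2pt]
  \{(0,s),(1,s)\} & \mbox{on input $10$;}\\[2pt]
  \{(0,s),(2,s)\} & \mbox{on input $01$;}\\[2pt]
  \{(0,+),(0,-),(1,s),(2,-s)\} & \mbox{on input $11$.}
\end{array}
\end{equation}
Different boxes draw independent signs.
The box is stochastically monotone: use opposite signs to compare $01$ with $11$,
and equal signs for the other three covering pairs.
These four couplings are forced, and they do not close up around the diamond
(Figure~\ref{box.fig}). Hence the box is not realizably monotone.
It is a relative of Example~1.1 of~\cite{fm2001}, and it is an order-theoretic
form of the box of Popescu and Rohrlich~\cite{pr}, which turns two bits
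$u_1,u_2$ into two fair signs with product $(-1)^{u_1u_2}$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[xscale=1.2,yscale=1.1]
  \node [mynode,label=below:{$00,+$}] (ap) at (-1,0) {};
  \node [mynode,label=below:{$00,-$}] (am) at (1,0) {};
  \node [mynode,label=left:{$10,+$}] (bp) at (-3,1.2) {};
  \node [mynode,label=left:{$01,+$}] (cp) at (-1,1.2) {};
  \node [mynode,label=right:{$01,-$}] (cm) at (1,1.2) {};
  \node [mynode,label=right:{$10,-$}] (bm) at (3,1.2) {};
  \node [mynode,label=above:{$11,+$}] (dp) at (-1,2.4) {};
  \node [mynode,label=above:{$11,-$}] (dm) at (1,2.4) {};
  \draw (ap) -- (bp) (ap) -- (cp) (am) -- (bm) (am) -- (cm)
        (bp) -- (dp) (bm) -- (dm) (cp) -- (dm) (cm) -- (dp);
\end{tikzpicture}
\caption{Hasse diagram of the eight outputs, labeled by input and sign}
\label{box.fig}
\end{center}
\end{figure}

\begin{theorem}\label{gap}
There is a constant $c_0>0$ such that for every large even $\nu$ there are two
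random bit strings $\xi^+$ and $\xi^-$ of length $\nu^{O(1)}$ with the following
properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A circuit of $\nu^{O(1)}$ AND gates, OR gates and boxes outputs $1$ on
$\xi^+$ and $0$ on $\xi^-$, with probability one.
\item Every monotone circuit $C$ satisfies
\[
  \mathbb{P}(C(\xi^+)=1)-\mathbb{P}(C(\xi^-)=1)\le\nu^{-2}+|C|\,2^{-c_0\nu}.
\]
\end{enumerate}
\end{theorem}

The bound (b) is linear in $|C|$, so it also holds for a random monotone circuit,
independent of the input, with $|C|$ replaced by its mean.
It therefore covers any discrete-time dynamics obtained by iterating random
local monotone maps.

Lower bounds for monotone circuits begin with Razborov~\cite{razborov}, and
Tardos~\cite{tardos} showed that negations can save an exponential amount.
A negation is not stochastically monotone, so that result does not compare the
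two notions of monotonicity. To our knowledge the comparison in
Theorem~\ref{gap} is new.
The idea of using Popescu--Rohrlich boxes to share a product additively is due
to van Dam~\cite{vandam}, in communication complexity.
Our inputs encode Tseitin's parity constraints in the manner of G\"o\"os and
Pitassi~\cite{gp}.
The closest lower bounds are those of Garg et al.~\cite{ggks} and
G\"o\"os et al.~\cite{gkrs}; see~\cite{cdgs} for an average-case form.
They are proved for the index gadget, whereas our circuit needs a gadget
without four-cycles, so we give a complete proof.
It takes the gate-by-gate removal of rows and columns from~\cite{ggks},
spread sets and their Fourier estimate from~\cite{glmwz}, and the splitting
procedure from~\cite{gpw}.
Fixing coordinates on both sides appears for communication protocols
in~\cite{cfkmp}, and our test function is of the kind used by
Grigoriev~\cite{grigoriev}.

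\section{A small circuit with boxes}\label{upper}

There is a constant $\beta>0$ such that for every large even $\nu$ some
$3$-regular graph on a set $V$ of $\nu$ vertices satisfies
\begin{equation}\label{expansion}
  |\partial U|\ge\beta|U|\qquad\mbox{whenever $U\subseteq V$ and $|U|\le\nu/2$}
\end{equation}
(Bollob\'as~\cite{bollobas}).
Here $\partial U$ is the set of edges with exactly one end in $U$.
We fix such a graph, number its edges $e=1,\ldots,m$ with $m=3\nu/2$, and
write $\partial v$ for $\partial\{v\}$.
We also fix signs $\varepsilon_v$ with $\prod_{v\in V}\varepsilon_v=-1$.

Choose a prime $q$ with $m^{10}\le q\le 2m^{10}$, and put
$\Gamma=\mathbb{F}_q^2$ and $N=q^2$.
Let $\Sigma=\{(t,t^2):t\in\mathbb{F}_q,\ t\ne0\}$.
Define $\sigma(t,t^2)=\pm1$ to be the Legendre symbol of $t$, and set
$\sigma=0$ off $\Sigma$.
For $b\in\Gamma$ write $\Sigma_b=\{a\in\Gamma: b-a\in\Sigma\}$.

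\begin{lemma}\label{sidon}
If $b\ne b'$ then $\Sigma_b$ and $\Sigma_{b'}$ share at most one point.
\end{lemma}

\begin{proof}
Let $a\ne a'$ lie in $\Sigma_b$, with $b-a=(t,t^2)$ and $b-a'=(t',t'^2)$.
Then $t\ne t'$, and $a'-a=(t-t',t^2-t'^2)$ determines $t-t'$ and $t+t'$.
Since $q$ is odd, the pair $(a,a')$ determines $t$ and hence $b$.
\end{proof}

There is one input bit $\xi_{v,\mathbf{a}}$ for each vertex $v$ and each triple
$\mathbf{a}=(a_e:e\in\partial v)$ of points of $\Gamma$.
For $x,y\in\Omega=\Gamma^m$ we define
\begin{equation}\label{inputs}
\begin{aligned}
  \xi^+_{v,\mathbf{a}}(x)&=1\{x_e=a_e\mbox{ for all }e\in\partial v\},\\
  \xi^-_{v,\mathbf{a}}(y)&=1\Big\{\varepsilon_v\prod_{e\in\partial v}\sigma(y_e-a_e)=1\Big\}.
\end{aligned}
\end{equation}
The strings of Theorem~\ref{gap} are $\xi^+(x)$ and $\xi^-(y)$ with $x$ and $y$
uniform on $\Omega$.

\subsection{The proof of the upper bound}

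We say that a pair $\pi=(\pi^+,\pi^-)$ of wires \emph{carries the sign} $s$ if
$\pi^s=1$ and $\pi^{-s}=0$.
The \emph{product} of two pairs is the pair
\[
  \pi\rho=\big((\pi^+\wedge\rho^+)\vee(\pi^-\wedge\rho^-),\
  (\pi^+\wedge\rho^-)\vee(\pi^-\wedge\rho^+)\big).
\]
If $\pi$ and $\rho$ carry signs, then $\pi\rho$ carries their product.

\begin{algorithm}\label{circuit.alg}
The circuit is built in three stages.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For each edge $e$ choose an end $v$. For $a\in\Gamma$ let $p_{e,a}$ be the
OR of the inputs $\xi_{v,\mathbf{a}}$ with $a_e=a$.
\item For each edge $e$ and each pair $f=(a_0,b_0)$ with $\sigma(b_0-a_0)=-1$,
install a box with inputs
\[
  u_1=\bigvee_{a\in\Sigma_{b_0}\setminus\{a_0\}}p_{e,a},\qquad u_2=p_{e,a_0}.
\]
Put $\tau_f(a)=1$ for $a\in\Sigma_{b_0}\setminus\{a_0\}$, $\tau_f(a_0)=2$, and
$\tau_f(a)=0$ for all other $a$.
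Let $\pi_{e,f,a}$ be the pair of outputs $(\tau_f(a),+)$ and $(\tau_f(a),-)$ of
this box, and let $\pi_{e,a}=\prod_f\pi_{e,f,a}$.
\item For each vertex $v$ define a pair $\pi_v$ by
\[
  \pi_v^{s}=\bigvee_{\mathbf{a}}\Big[\xi_{v,\mathbf{a}}\wedge
  \Big(\prod_{e\in\partial v}\pi_{e,a_e}\Big)^{s}\,\Big],\qquad s=\pm.
\]
The output of the circuit is the wire $\big(\prod_{v}\pi_v\big)^+$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{gap}(a)]
The circuit has $O(mq^6)=\nu^{O(1)}$ inputs and gates.
Let $s_{e,f}$ be the sign drawn by the box $(e,f)$, and put $s_e=\prod_fs_{e,f}$.

Suppose that the input is $\xi^+(x)$.
Then $p_{e,a}=1$ exactly when $a=x_e$.
The box $(e,f)$ receives $00$, $10$ or $01$ according as $\tau_f(x_e)$ is $0$,
$1$ or $2$. In each case $\pi_{e,f,x_e}$ carries $s_{e,f}$, by \eqref{box}.
Thus $\pi_{e,x_e}$ carries $s_e$, and $\pi_v$ carries $\prod_{e\in\partial v}s_e$.
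Each edge has two ends, so $\prod_v\pi_v$ carries $+$ and the output is $1$.

Suppose that the input is $\xi^-(y)$.
Since $\sigma$ takes both signs, $p_{e,a}=1$ exactly when $a\in\Sigma_{y_e}$.
Fix $a\in\Sigma_{y_e}$ and $f=(a_0,b_0)$.
If $y_e\ne b_0$, then by Lemma~\ref{sidon} the box $(e,f)$ does not receive $11$.
Moreover $u_i=1$ if $\tau_f(a)=i\ne0$.
Hence $\pi_{e,f,a}$ carries $s_{e,f}$.
If $y_e=b_0$, then the box receives $11$ and $\tau_f(a)\ne0$.
Hence $\pi_{e,f,a}$ carries $s_{e,f}$ for $a\ne a_0$, and $-s_{e,f}$ for $a=a_0$.
In summary, the sign is reversed exactly when $f=(a,y_e)$.
Such a box exists exactly when $\sigma(y_e-a)=-1$, and therefore
\[
  \pi_{e,a}\ \mbox{ carries }\ s_e\,\sigma(y_e-a)\qquad\mbox{for every }a\in\Sigma_{y_e}.
\]
By \eqref{inputs}, for every $\mathbf{a}$ with $\xi^-_{v,\mathbf{a}}(y)=1$ the
product $\prod_{e\in\partial v}\pi_{e,a_e}$ carries the same sign
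$\varepsilon_v\prod_{e\in\partial v}s_e$.
At least one such $\mathbf{a}$ exists, so $\pi_v$ carries this sign too.
Consequently $\prod_v\pi_v$ carries $\prod_v\varepsilon_v=-1$, and the output is $0$.
\end{proof}

\section{A lower bound for monotone circuits}\label{lower}

We keep the notation of Section~\ref{upper}, assume that $\nu$ is large, and set
\begin{equation}\label{parameters}
  w=\lfloor\beta\nu/400\rfloor,\qquad K=64m^2,\qquad T=m^{84w}.
\end{equation}
Let $\mu$ be the uniform probability measure on $\Omega$.
A \emph{rectangle} is a set $A\times B$ with $A,B\subseteq\Omega$.
Each gate of a monotone circuit defines a rectangle, consisting of the pairs
$(x,y)$ such that the gate is $1$ on $\xi^+(x)$ and $0$ on $\xi^-(y)$.
We shall show that, apart from a few rows and columns, this rectangle splits into
at most $T$ pieces, each of which violates a parity constraint on few edges.

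\subsection{Spread rectangles}

A \emph{cell} is a pair $(A,J)$, where $A\subseteq\Omega$ is nonempty and $J$ is
a set of edges on which all elements of $A$ agree.
Its \emph{density} is $\rho(A,J)=N^{|J|}\mu(A)\le1$.
The cell is \emph{spread} if
\begin{equation}\label{spread}
  |\{x\in A:x_I=\alpha\}|\le(K/N)^{|I|}\,|A|
\end{equation}
for every set $I$ of edges disjoint from $J$ and every $\alpha\in\Gamma^I$.
A rectangle $A\times B$ is \emph{$J$-spread} if $(A,J)$ and $(B,J)$ are spread cells.
Note that $(A,\varnothing)$ is spread whenever $\mu(A)\ge1/K$.

We use two ways of partitioning a cell.
To \emph{condition} $(A,J)$ on a set $I$ disjoint from $J$ is to partition $A$
according to the value of $x_I$. The parts are cells with fixed set $J\cup I$.
The second operation is the density-restoring partition of~\cite{gpw}.

\begin{algorithm}\label{split.alg}
To \emph{split} $(A,J)$, start with $A_1=A$.
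While $A_j$ is nonempty, choose a set $I$ disjoint from $J$, maximal under
inclusion, for which some $\alpha\in\Gamma^I$ makes
$A_j'=\{x\in A_j:x_I=\alpha\}$ of size at least $(K/N)^{|I|}|A_j|$.
(The empty set always qualifies.)
Output the cell $(A'_j,J\cup I)$ with label $I$, and put $A_{j+1}=A_j\setminus A'_j$.
Ties are broken by a fixed rule.
\end{algorithm}

By maximality of $I$, every cell that is output is spread.
No two of them have the same pair $(I,\alpha)$.
We measure the effect of the two operations by
\[
  \Phi(A,J)=N^{-|J|}\rho(A,J)^{1/2}=\mu(A)\,\rho(A,J)^{-1/2},
\]
which satisfies $\mu(A)\le\Phi(A,J)\le1$.

\begin{lemma}\label{potential}
Under conditioning, the sum of $\Phi$ over the parts is at most $\Phi(A,J)$.
Under splitting, the sum of $K^{|I|/2}\,\Phi(A',J\cup I)$ over the parts is at
most $2\Phi(A,J)$.
\end{lemma}

\begin{proof}
Under conditioning, the average of the new densities over all
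$\alpha\in\Gamma^I$ is $\rho(A,J)$, where an empty part has density zero.
The first claim follows from the concavity of the square root.
For the second, let $\rho_j=N^{|J|}\mu(A_j)$.
The $j$th part has density at least $K^{|I|}\rho_j$, so its term is at most
\[
  \mu(A'_j)\,\rho_j^{-1/2}=N^{-|J|}(\rho_j-\rho_{j+1})\,\rho_j^{-1/2}
  \le2N^{-|J|}\big(\rho_j^{1/2}-\rho_{j+1}^{1/2}\big).
\]
Summing over $j$ gives the claim.
\end{proof}

\begin{lemma}\label{partition}
For every rectangle $A\times B$ there are sets $D,D'\subseteq\Omega$, each of
measure at most $2^{-w}$, such that $(A\setminus D)\times(B\setminus D')$ is
covered by at most $T$ disjoint rectangles contained in $A\times B$, each of
which is $J$-spread for some $J$ with $|J|\le2w$.
\end{lemma}

\begin{proof}
We may assume that $A\times B$ is nonempty.
We refine it in steps $j=1,2,\ldots$, starting with $J=\varnothing$, so that the
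two sides of each current rectangle are cells with the same fixed set.
At an odd step we split the first side, and at an even step the second.
For each part, with label $I_j$, we condition the other side on $I_j$.
We then continue separately with each of the resulting rectangles.
A branch stops in one of two ways.
It is \emph{good} if $j\ge2$ and $I_j=\varnothing$.
It is \emph{bad} if the labels $I_j,I_{j-2},\ldots$ of the side just split have
total size at least $w$.
Every branch stops, and the final rectangles partition $A\times B$.

Consider a good rectangle, with fixed set $J$. Then $|J|<2w$.
One side was produced by the last splitting, and the other by the previous one,
after which nothing more was fixed. Thus the rectangle is $J$-spread.

To count, consider sequences of disjoint sets of edges, of total size less than
$l$, in which only the first set may be empty.
There are at most $2\sum_{i<l}(2m)^i\le(2m)^l$ of them, as one sees by listing
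the elements and marking the last element of each set.
A good rectangle is determined by $(I_1,\ldots,I_{j-1})$ and the values
$x_J,y_J$. Hence the number of good rectangles is at most
\[
  (2m)^{2w}N^{4w}=(2mq^4)^{2w}\le(32m^{41})^{2w}\le T.
\]

Let $D$ be the union of the first sides of the rectangles that become bad at an
odd step.
Fix the sequence $(I_2,I_4,\ldots,I_{2i-2})$ of labels of the second side before
such a step $2i-1$. Its total size is less than $w$, and $i\le w$.
Given this sequence, the possible first sides are among the cells obtained from
$(A,\varnothing)$ by $i$ splittings, separated by conditionings on
$I_2,\ldots,I_{2i-2}$. This family of cells does not otherwise depend on the
second side.
By Lemma~\ref{potential}, the sum of $K^{d/2}\Phi$ over the family is at most
$2^i$, where $d$ is the total size of the labels from these $i$ splittings.
The cells with $d\ge w$ therefore have total measure at most $2^wK^{-w/2}$.
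Summing over the sequences gives
\[
  \mu(D)\le(2m)^w\,2^w\,(8m)^{-w}=2^{-w}.
\]
Let $D'$ be the union of the second sides of the rectangles that become bad at an
even step $2i$.
The same argument, with $(I_1,I_3,\ldots,I_{2i-1})$ fixed and again $i\le w$,
gives $\mu(D')\le2^{-w}$.
No bad rectangle meets $(A\setminus D)\times(B\setminus D')$.
\end{proof}

\subsection{Refuted rectangles}

Call a pair $(x,y)$ \emph{linked} if $y_e-x_e\in\Sigma$ for every edge $e$.
For a set $S$ of edges and a set $U$ of vertices put
\[
  z_S(x,y)=\prod_{e\in S}\sigma(y_e-x_e),\qquad
  \chi_U(x,y)=z_{\partial U}(x,y)\prod_{v\in U}\varepsilon_v .
\]
On linked pairs these functions take the values $\pm1$.
Since $\partial(U\triangle W)=\partial U\triangle\partial W$, they satisfy
$\chi_U\chi_W=\chi_{U\triangle W}$ there.

\begin{definition}\label{refuted}
A rectangle is \emph{refuted} if there is a set $W\subseteq V$ with
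$|W|\le\nu/2$ and $|\partial W|\le2w$ such that $\chi_W=-1$ on every linked pair
in the rectangle.
\end{definition}

A rectangle without linked pairs is refuted, and so is every subrectangle of a
refuted rectangle.

Let $\omega=(N/|\Sigma|)1_\Sigma$, a function on $\Gamma$ with mean one.
Put $\theta=3K/\sqrt q$. By the choice of $q$ and $K$ we have
$\theta\le192m^{-3}$, and so
\begin{equation}\label{theta}
  m\theta\le1/m,\qquad(1+\theta)^m\le6/5 .
\end{equation}

\begin{lemma}\label{fourier}
Let $(x,y)$ be uniform on a $J$-spread rectangle, and let
$\bar\omega=\prod_{e\notin J}\omega(y_e-x_e)$.
Then $\mathbb{E}[\bar\omega]\ge4/5$.
For every subrectangle $R$ and every set $S$ of edges disjoint from $J$,
\[
  \big|\mathbb{E}[1_R\,\bar\omega\,z_S]\big|\le\tfrac65\,\theta^{|S|}.
\]
\end{lemma}

\begin{proof}
The functions $\omega-1$ and $\omega\sigma$ have mean zero on $\Gamma$.
Their other Fourier coefficients, normalized as averages, are
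\[
  \frac1{q-1}\sum_{t\ne0}e^{2\pi i(at+bt^2)/q}
  \quad\mbox{and}\quad
  \frac1{q-1}\sum_{t\ne0}\Big(\frac tq\Big)e^{2\pi i(at+bt^2)/q},
  \qquad(a,b)\ne(0,0).
\]
The first sum has modulus at most $\sqrt q+1$, by the evaluation of Gauss sums.
The second has modulus at most $2\sqrt q$, by Weil's bound~\cite{weil}.
Hence convolution with either function has norm at most $3/\sqrt q$ on $L^2$ of
the uniform probability measure on $\Gamma$.

Let $R=A'\times B'$, let $I$ be disjoint from $J$, and for each $e\in I$ let
$g_e$ be one of these two functions.
By \eqref{spread}, the function
$\alpha\mapsto N^{|I|}\,\mathbb{P}(x\in A',\,x_I=\alpha)$ on $\Gamma^I$ is at
most $K^{|I|}$. Its mean is at most one, so its $L^2$ norm is at most $K^{|I|/2}$.
The same holds for $y$ and $B'$. Since $x$ and $y$ are independent,
\begin{equation}\label{term}
  \Big|\mathbb{E}\Big[1_R\prod_{e\in I}g_e(y_e-x_e)\Big]\Big|
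  \le(3/\sqrt q)^{|I|}K^{|I|}=\theta^{|I|}.
\end{equation}
In $\bar\omega z_S$ write $\omega=1+(\omega-1)$ for every $e\notin S\cup J$, and
expand. This gives one term of the form \eqref{term} for each $I\supseteq S$
disjoint from $J$, so the total is at most $\theta^{|S|}(1+\theta)^m$.
When $R$ is the whole rectangle and $S=\varnothing$, the term $I=\varnothing$
equals one, and thus $\mathbb{E}[\bar\omega]\ge2-(1+\theta)^m$.
Now use \eqref{theta}.
\end{proof}

\begin{lemma}\label{merge}
Suppose that a $J$-spread rectangle with $|J|\le2w$ is a disjoint union of at most
$2T$ refuted rectangles. Then it is refuted, and $J\ne\varnothing$.
\end{lemma}

\begin{proof}
The values $x_J$ and $y_J$ are constant on the rectangle.
If $y_e-x_e\notin\Sigma$ for some $e\in J$, then there is no linked pair and
both conclusions hold.
Otherwise $\bar\omega$ is nonzero only on linked pairs.
Moreover $\chi_U=\pm z_{\partial U\setminus J}$, with a sign that is constant on
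the rectangle. Let
\[
  \mathcal{U}=\{U\subseteq V:|U|\le\nu/2,\ |\partial U\setminus J|\le87w\},
  \qquad
  \mathcal{U}_0=\{U\in\mathcal{U}:\partial U\subseteq J\}.
\]
For $U\in\mathcal{U}_0$ the function $\chi_U$ is constant.
If one of these constants is $-1$, then $U$ refutes the rectangle.
In that case $U\ne\varnothing$, so $\partial U\ne\varnothing$ by
\eqref{expansion}, and $J\ne\varnothing$.
It remains to derive a contradiction from the assumption that $\chi_U=1$ for all
$U\in\mathcal{U}_0$.

Every $U\in\mathcal{U}$ has $|\partial U|\le89w$, and hence $|U|\le\nu/4$ by
\eqref{expansion} and \eqref{parameters}.
If $U,U'\in\mathcal{U}$ and $\partial U\setminus J=\partial U'\setminus J$, it
follows that $U\triangle U'\in\mathcal{U}_0$.
Thus each set $S$ equals $\partial U\setminus J$ for at most $|\mathcal{U}_0|$
members $U$ of $\mathcal{U}$.
Put $\psi=\sum_{U\in\mathcal{U}}\chi_U$.
Lemma~\ref{fourier} and \eqref{theta} give
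\begin{equation}\label{large}
  \mathbb{E}[\bar\omega\psi]
  \ge|\mathcal{U}_0|\Big(\frac45-\frac65\sum_{S\ne\varnothing}\theta^{|S|}\Big)
  \ge|\mathcal{U}_0|\Big(\frac45-\frac65\cdot\frac15\Big)>\frac{|\mathcal{U}_0|}2 .
\end{equation}

Let $R$ be one of the refuted rectangles, with $W$ as in Definition~\ref{refuted}.
If $W=\varnothing$, then $R$ has no linked pair and $1_R\bar\omega=0$.
Otherwise, on the linked pairs of $R$ the terms $\chi_U$ and $\chi_{U\triangle W}$
of $\psi$ cancel whenever both $U$ and $U\triangle W$ belong to $\mathcal{U}$.
Since $|W|\le\nu/4$ by \eqref{expansion}, and $|\partial W|\le2w$, this removes
every $U\in\mathcal{U}$ with $|\partial U\setminus J|\le85w$.
Therefore, by Lemma~\ref{fourier} and \eqref{theta},
\[
  \big|\mathbb{E}[1_R\,\bar\omega\psi]\big|
  \le\frac65\,|\mathcal{U}_0|\sum_{j>85w}(m\theta)^j
  \le|\mathcal{U}_0|\,m^{-85w}.
\]
Summing over the at most $2m^{84w}$ rectangles $R$ yields
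$\mathbb{E}[\bar\omega\psi]\le2m^{-w}|\mathcal{U}_0|$.
As $\varnothing\in\mathcal{U}_0$, this contradicts \eqref{large}.
\end{proof}

\subsection{The proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{gap}(b)]
For each wire $g$ of $C$ let
\[
  A_g=\{x:g=1\mbox{ on }\xi^+(x)\},\qquad B_g=\{y:g=0\mbox{ on }\xi^-(y)\}.
\]
We process the gates in the order of evaluation, and maintain two sets
$D,D'\subseteq\Omega$ that start empty and only grow.
The induction hypothesis is that, for every input, constant or processed gate $g$,
the rectangle
\[
  R_g=(A_g\setminus D)\times(B_g\setminus D')
\]
is a disjoint union of at most $T$ refuted rectangles.
This property passes to subrectangles, so it survives when $D$ and $D'$ grow.

For a constant wire $R_g$ is empty.
For the input $g=\xi_{v,\mathbf{a}}$, a linked pair $(x,y)\in R_g$ has $x_e=a_e$
on $\partial v$ and $\xi^-_{v,\mathbf{a}}(y)=0$.
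By \eqref{inputs} it has $\chi_{\{v\}}=-1$, so $R_g$ is refuted.

Let $g=g'\vee g''$ be the next gate.
Then $A_g=A_{g'}\cup A_{g''}$ and $B_g=B_{g'}\cap B_{g''}$.
Dividing $R_g$ according to whether $x\in A_{g'}$, we obtain a subrectangle of
$R_{g'}$ and a subrectangle of $R_{g''}$.
For an AND gate we obtain the same by dividing according to whether $y\in B_{g'}$.
In either case $R_g$ is a disjoint union of at most $2T$ refuted rectangles.
Apply Lemma~\ref{partition} to $R_g$.
Each of the resulting spread rectangles lies in $R_g$, so it too is a disjoint
union of at most $2T$ refuted rectangles. By Lemma~\ref{merge} it is refuted.
Adding the two exceptional sets of Lemma~\ref{partition} to $D$ and $D'$ now
establishes the hypothesis for $g$.

At the end $D$ and $D'$ have measure at most $|C|2^{-w}$.
Let $g$ be the output wire.
If both sides of $R_g$ had measure at least $1/K$, then $R_g$ would be
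$\varnothing$-spread, contrary to Lemma~\ref{merge}.
Hence
\[
  \mathbb{P}(C(\xi^+)=1)-\mathbb{P}(C(\xi^-)=1)
  \le\min\{\mu(A_g),\mu(B_g)\}\le K^{-1}+|C|\,2^{-w}.
\]
In view of \eqref{parameters}, this proves (b) with $c_0=\beta/800$.
\end{proof}

\section{Continuous-time Markov processes}\label{markov}

\subsection{Realizable statistics as random circuits}

The maps in \eqref{generator} may a priori depend on the entire configuration.
We first show that locality of the rates forces locality of the maps.
A \emph{component} of a poset means a connected component of its Hasse diagram.

\begin{lemma}\label{locality}
Let \eqref{generator} be the generator of a $k$-local process on
$\mathcal{E}^\Lambda$. Let $\mathcal{C}$ be a component of $\mathcal{E}^\Lambda$
and let $i\in\Lambda$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\gamma(h)>0$, then on $\mathcal{C}$ the value $h(x)_i$ is a monotone
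function of the restriction of $x$ to $\Lambda_i$.
\item Call $h$ \emph{active at $i$ on $\mathcal{C}$} if $h(x)_i\ne x_i$ for some
$x\in\mathcal{C}$. The sum of $\gamma(h)$ over such maps is at most $|E|^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\le x'$ differ at a single site outside $\Lambda_i$, and let
$f(x)=1\{x_i\ge a\}$ for some $a\in E$.
Then $f(x)=f(x')$, and $Lf(x)=Lf(x')$ by $k$-locality. Hence
\[
  \sum_h\gamma(h)\,[f(h(x'))-f(h(x))]=0.
\]
Every term is nonnegative, so every term vanishes.
As $a$ is arbitrary, $h(x)_i=h(x')_i$ whenever $\gamma(h)>0$.
The component $\mathcal{C}$ is a product of components of $\mathcal{E}$.
Two of its elements that agree on $\Lambda_i$ are therefore joined by a sequence
of comparable single-site changes outside $\Lambda_i$.
Thus $h(x)_i$ depends only on the restriction to $\Lambda_i$, and fixing the other
coordinates shows that the dependence is monotone. This proves (a).

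Choose one $x\in\mathcal{C}$ for each of the at most $|E|^k$ possible restrictions
to $\Lambda_i$. By (a), an active map of positive rate changes site $i$ in one of
these configurations. For each of them the total rate of such changes is at most
one. This proves (b).
\end{proof}

\begin{proposition}\label{to.circuit}
If $G$ is a realizable statistic of cost $\kappa$, then there is a random monotone
circuit $C$ with $\mathbb{E}|C|\le2\kappa^4$ and $G(x)=\mathbb{P}(C(x)=1)$ for all $x$.
\end{proposition}

\begin{proof}
Represent $b\in E$ by the bits $1\{b\ge a\}$, $a\in E$.
Let $g$ be a monotone map from a subset of $\mathcal{E}^j$ to $\mathcal{E}$, with
$j\le k$. On its domain,
\[
  1\{g(b_1,\ldots,b_j)\ge a\}
  =\bigvee_{g(a_1,\ldots,a_j)\ge a}\ \bigwedge_{l=1}^j1\{b_l\ge a_l\}.
\]
So $g$ is computed by at most $k|E|^{k+1}$ gates.
The same bound holds for each coordinate of $\varphi$ and for the indicator of $U$.

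Construct $Y$ from all initial states $\varphi(x)$ at once, by applying each map
$h$ at the points of an independent Poisson process of rate $\gamma(h)$.
The cube is connected and all the maps are monotone.
Hence at any time all these trajectories lie in one component $\mathcal{C}$, which
is determined by the earlier Poisson points.
When a map $h$ is applied, we add gates to recompute each site at which $h$ is
active on $\mathcal{C}$, using Lemma~\ref{locality}(a).
By Lemma~\ref{locality}(b), the expected number of recomputations up to time $t$
is at most $|\Lambda||E|^kt$.
The resulting circuit computes $1\{Y_t\in U\}$ for every $x$, and
\[
  \mathbb{E}|C|\le k|E|^{k+1}\big(|\Lambda|+|\Lambda||E|^kt+1\big)\le2\kappa^4,
\]
because $k\le|E|^k\le\kappa$.
\end{proof}

\subsection{A construction of the attractive process}\label{construction}

It remains to let one fixed rule $Q$ evaluate any circuit with boxes.
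We use a one-tape Turing machine in which each cell holds a \emph{control symbol}
and a \emph{register} of eight bits.
The control symbol records the tape symbol and, if the head is at that cell, the
state of the head.
At each step the head moves to an adjacent cell, and one of the following
operations is applied to the sixteen register bits of the two cells:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item overwrite one bit by a constant, or by the AND or the OR of two bits
(this includes copying and doing nothing);
\item overwrite six bits by the output of a box applied to two other bits.
\end{enumerate}
The move, the new control symbols and the operation depend only on the control
symbol under the head. The control never reads a register.

A circuit with $s$ wires can be evaluated by a list of $O(s^2)$ such operations on
adjacent cells. Indeed, we can keep each wire in one bit of a cell of its own, and
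carry operands and results by copying through the other seven bits.
One fixed machine can interpret such a list when it is written on the tape.
It halts after $s^{O(1)}$ steps, with the output of the circuit in the first
register bit of the first cell.
We fix this machine, and let $d$ be its number of control symbols.

\begin{algorithm}\label{rule.alg}
Put $p=d+9$, $\ell=2p+1$ and $r=2\ell$.
Encode a cell by the \emph{block}
\[
  0\ \underbrace{1\cdots1}_{p}\ 0\ \
  (\mbox{control symbol})\ (\mbox{register})
\]
of length $\ell$, where the control symbol is written as a unit vector of length $d$.
The first $p+2$ bits are the \emph{marker}.
We call the following subcubes of $\{0,1\}^r$, and their elements, \emph{valid}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For each $j=1,\ldots,\ell-1$, the words that show the $\ell$-periodic
pattern of markers shifted by $j$, with all other bits free.
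On these words $Q$ is the identity.
\item For each pair of control symbols, the words that consist of two blocks with
these symbols, with the registers free.
If exactly one of the two cells holds the head, and its next move is to the other
cell, then $Q$ performs that step of the machine. Otherwise $Q$ is the identity.
\end{enumerate}
A word that is not valid is sent to $0\cdots0$ if it lies below some valid word,
and to $1\cdots1$ otherwise.
\end{algorithm}

\begin{lemma}\label{rule}
The transition probability $Q$ is stochastically monotone.
\end{lemma}

\begin{proof}
The marker has ones at positions $1,\ldots,p$ and zeros at positions $0$ and $p+1$.
Every nonzero residue modulo $\ell$ is the position of such a one minus the
position of such a zero.
So for any two different shifts there is a place where the first prescribes $1$
and the second prescribes $0$.
Distinct unit vectors are also incomparable.
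Therefore words from different valid subcubes are incomparable.
On each valid subcube $Q$ is stochastically monotone, because the new control
symbols are fixed and every register operation is stochastically monotone.

Now let $u\le u'$. There is nothing to prove if $u$ is invalid and lies below a
valid word, or if $u'$ lies below no valid word.
In the remaining case $u$ is valid and $u\le u'\le u''$ for some valid $u''$.
Then $u$ and $u''$ belong to the same valid subcube, and so does $u'$.
Hence $Q(u,\cdot)\preceq Q(u',\cdot)$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ be given by Algorithm~\ref{rule.alg}, and let $o$ be the position of the
first register bit of the first block.
Choose a constant $M\ge1$ such that, for large $\nu$, the machine evaluates the
circuit of Theorem~\ref{gap}(a) in at most $\nu^M$ steps, using blocks within the
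first $\nu^M$ sites.
Let $\nu$ be the largest even integer not exceeding $n^{1/(2M)}$.

For an input $\xi$, encode the initial tape by blocks, continue it with blank
blocks, and let $\iota(\xi)\in\{0,1\}^n$ consist of the first $n$ bits.
Each coordinate of $\iota(\xi)$ is either a constant or a bit of $\xi$.
If $X_0=\iota(\xi)$, then every window of length $r$ stays valid.
Until the machine halts, exactly one window acts nontrivially, and it performs the
next step at rate one. Afterwards nothing changes.
By Markov's inequality the machine has halted by time $n$ with probability at
least $1-\nu^M/n\ge1-n^{-1/2}$.
Theorem~\ref{gap}(a) gives
\begin{equation}\label{F.gap}
  \mathbb{E}F_n(\iota(\xi^+))\ge1-n^{-1/2},\qquad
  \mathbb{E}F_n(\iota(\xi^-))\le n^{-1/2}.
\end{equation}

Let $G$ be a realizable statistic of cost $\kappa$.
By Proposition~\ref{to.circuit}, $G\circ\iota$ is the acceptance probability of a
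random monotone circuit of expected size at most $2\kappa^4$.
Theorem~\ref{gap}(b) gives
\begin{equation}\label{G.gap}
  \mathbb{E}G(\iota(\xi^+))-\mathbb{E}G(\iota(\xi^-))
  \le\nu^{-2}+2\kappa^4\,2^{-c_0\nu}.
\end{equation}
Comparing \eqref{F.gap} with \eqref{G.gap}, we obtain
\[
  2\max_x|G(x)-F_n(x)|\ge1-2n^{-1/2}-\nu^{-2}-2\kappa^4\,2^{-c_0\nu}.
\]
For $c=1/(4M)$, $\kappa\le\exp(n^c)$ and large $n$, the right side is at least
$1-2n^{-c}$.
\end{proof}

\begin{remark}
The proof also rules out useful one-sided bounds.
Suppose that a realizable statistic $G$ of cost at most $\exp(n^c)$ satisfies
$G\ge F_n$. This would be the case for the marginal of a local realizably monotone
process, with bounded $k$, that dominates $X$.
Then \eqref{F.gap} and \eqref{G.gap} show that $G$ is close to $1$ at most of the
states $\iota(\xi^-)$, where $F_n$ is close to $0$.
The dual statement holds for lower bounds.
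\end{remark}

\begin{remark}
Theorem~\ref{main} concerns the dependence on the initial state. It does not say
that any particular equilibrium is hard to sample.
We have made no attempt to optimize $r$ or $c$.
The only gate we use that is not realizably monotone has six output bits, and we
do not know whether gates with two output bits already produce an exponential gap.
\end{remark}

\end{document}
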